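\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{THM}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\br}[2]{\langle #1|#2\rangle}

\begin{document}

\title[]{Detectability by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gorelik, Hinich and Serganova states that the classes of a
semiregular Lagrangian equivalence relation correspond bijectively to the
maximal ideals of its ring of invariants. We show that this is false as
stated: both injectivity and surjectivity can fail. We prove the bijection
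under a condition on triple intersections of walls, with no regularity
assumption. The proof is short and rests on polynomial interpolation and
averaging. It yields a case-free proof of Musson's theorem on the centers
of Lie superalgebras.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
An equivalence relation $R$ on a finite dimensional complex vector space
$V$ determines the ring $\C[V]^R$ of polynomials that are constant on its
classes. Evaluation assigns to each class a maximal ideal of this ring.
Following~\cite{GHS}, we call $R$ {\sl detectable} if this assignment is
a bijection. This means two things: the invariants separate the classes,
and every maximal ideal has a zero in $V$.

The model is the orbit relation of a finite group. For the Weyl group of a
semisimple Lie algebra, detectability is the classification of central
characters by orbits of weights.

\subsection{Earlier work}
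Let $\fg$ be a finite dimensional Kac--Moody superalgebra with a Cartan
subalgebra $\fh$. By the results of Sergeev, Kac and
Gorelik~\cite{Sv,K,G1}, the Harish-Chandra map identifies the center of
$U\fg$ with $\C[\fh^*]^R$. Here $R$ is generated by the Weyl group and by
$x\sim x+c\alpha$, where $c\in\C$ and $\alpha$ is an isotropic root
orthogonal to $x$.

\begin{thm}[Musson~\cite{M1}]
\label{thm:musson}
This relation $R$ is detectable.
\end{thm}

Musson goes through the classification, using the images of the
restriction maps between centers computed in~\cite{G2}. To obtain a
uniform proof, Gorelik, Hinich and Serganova introduced Lagrangian
equivalence relations. Their main result, \cite[Theorem 2.10]{GHS}, asserts
that every {\sl semiregular} Lagrangian equivalence relation is detectable.
The definitions are recalled in Section~\ref{s:lagr}.

\subsection{Results}
Our aim was a simpler proof of that assertion. No proof is possible at its
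stated strength, for the following reason.

\begin{thm}
\label{thm:false}
There is a semiregular Lagrangian equivalence relation on $\C^8$ whose
invariants do not separate the classes, and whose ring of invariants has
a maximal ideal with no zero.
\end{thm}

In particular, the existence of zeros, quoted from~\cite{GHS}
in~\cite{M2}, also needs a further hypothesis.

We prove instead that every {\sl tame} Lagrangian equivalence relation is
detectable (Theorem~\ref{thm:main}). A semiregular relation is tame as soon
as the triple intersections of codimension two of its walls lie in the
class of zero. Conversely, a tame relation need not be semiregular.
The result applies to every weak generalized root system that is
indecomposable or spans $V$ (Theorem~\ref{thm:roots}), and so it gives
Theorem~\ref{thm:musson} in full.

\subsection{}
A small example shows what is at issue. On the three lines $xy(x-y)=0$,
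let $f$ be $0$ on the axes and $x$ on the diagonal. Then $f$ is polynomial
on each line. It is not the restriction of a polynomial, because a
polynomial vanishing on the axes is divisible by $xy$. This contradicts
\cite[Lemma 3.3.1]{GHS}, which is where the proof in~\cite{GHS} breaks down.
However, $f^2=xy$ is a polynomial.

Our proof has two ingredients. First, under the tameness condition,
successive interpolation extends a power of a function from the walls to
the whole space. Second, averaging over a finite groupoid makes the
extension invariant. These replace the ringed quotient spaces, sheaf
cohomology and spectral sequence of~\cite{GHS}. No group needs to act
transitively on the walls.

\subsection{}
The notions of Section~\ref{s:lagr}, other than tameness, are due
to~\cite{GHS}. So are Lemma~\ref{lem:product}, the description of the
components in Proposition~\ref{prp:roots}, and the use of idempotents in
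Lemma~\ref{lem:ends}. We prove all that we use. Induction on strata is the
method of both~\cite{M1} and~\cite{GHS}. Contracting an ideal by averaging
is Hilbert's argument, and building quotients by gluing is a standard
technique, see~\cite{Ko}. In the absence of triple intersections,
Lemma~\ref{lem:interp} is a familiar instance of seminormality,
cf.~\cite{GT}.

\section{Lagrangian relations}
\label{s:lagr}

\subsection{Linear relations}
From now on $V$ carries a nondegenerate symmetric form, and $V\times V$
carries the form $\br{x}{x'}-\br{y}{y'}$. A {\sl linear Lagrangian
relation} is a subspace $L\subset V\times V$ with $L=L^\perp$. An example
is the graph $\Gamma_w$ of an isometry $w$. Put
$$
I(L)=\{x\mid (x,0)\in L\},\qquad J(L)=\{y\mid (0,y)\in L\}.
$$
As $L=L^\perp$, the two projections of $L$ are $I(L)^\perp$ and
$J(L)^\perp$. Hence $I(L)$ and $J(L)$ are isotropic. Writing
$V_I=I^\perp/I$, we see that $L$ is the preimage of the graph of an
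isometry $V_{I(L)}\to V_{J(L)}$. In particular, $\dim I(L)=\dim J(L)$.
The identity map of $V_I$ corresponds to
$$
E_I=\{(x,x+i)\mid x\in I^\perp,\ i\in I\}.
$$

\begin{lem}
A composition $L'\circ L$ of linear Lagrangian relations is Lagrangian.
\end{lem}
\begin{proof}
In $(V\times V)^2$ put $\Lambda=L\times L'$ and $C=\{(x,y,y,z)\}$. Then
$C^\perp=\{(0,y,y,0)\}$, and $L'\circ L$ is the image of $\Lambda\cap C$
in $C/C^\perp=V\times V$. The orthogonal complement of
$(\Lambda\cap C)+C^\perp$ is $(\Lambda+C^\perp)\cap C$, which is the same
subspace.
\end{proof}

\subsection{Lagrangian equivalence relations}
In this paper, a {\sl Lagrangian equivalence relation} is an equivalence
relation $R$ that is a finite union of linear Lagrangian relations, called
its {\sl components}. A subspace of $V\times V$ contained in $R$ lies in
one component. So the diagonal is a component, and the components are
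closed under composition and inversion. The isometries whose graphs are
components form the {\sl Weyl group} of $R$.

We call an isotropic subspace $I$ {\sl special} if $I=I(L)$ for some
component $L$. Then $E_I=L^{-1}\circ L$ is a component. (The subspaces
$I^\perp$ are the special coisotropic subspaces of~\cite{GHS}.) Letting
$K$ run over the special subspaces, put
$$
Y_r=\bigcup_{\dim K\geq r}K^\perp,\qquad
D_I=\bigcup_{K\supsetneq I}K^\perp.
$$

\begin{lem}
\label{lem:ends}
Let $I$ and $J$ be special.
\begin{itemize}
\item[1.] If $x\in I^\perp$ is equivalent to $y\in J^\perp$, then $(x,y)$
lies in a component $M$ with $I(M)\supset I$ and $J(M)\supset J$.
\item[2.] Each $Y_r$ is a union of classes.
\item[3.] If $\dim I=r$, then $I^\perp\cap Y_{r+1}=D_I$.
\end{itemize}
\end{lem}
\begin{proof}
For 1, choose a component $L\ni(x,y)$ and take $M=E_J\circ L\circ E_I$.
Note that $x\in I(M)^\perp$, $y\in J(M)^\perp$ and $\dim I(M)=\dim J(M)$.
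Now 2 follows by taking $J=0$, and 3 by taking $x=y$ and $\dim J>r$.
\end{proof}

By part 1 with $J=I$, the relation $R$ induces a Lagrangian equivalence
relation on $V_I$, called the {\sl reduction} of $R$. Its special subspaces
are the $K/I$ with $K\supset I$ special.

\subsection{Semiregularity and tameness}
The set $D_0$ is the {\sl discriminant} of $R$. Thus $D_I/I$ is the
discriminant of the reduction to $V_I$. The {\sl walls} of $I^\perp$ are
its hyperplanes $K^\perp$, where $K\supset I$ is special of dimension
$\dim I+1$.

In~\cite{GHS}, $R$ is called {\sl $1$-regular} if its discriminant is empty
or is the union of the Weyl group translates of one wall of $V$. It is
called {\sl semiregular} if each reduction, including $R$ itself, is an
orthogonal product of $1$-regular relations.

\begin{dfn}
\label{dfn:tame}
The relation $R$ is {\sl tame} if the following holds for each special $I$.
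\begin{itemize}
\item[1.] $D_I$ is the union of the walls of $I^\perp$.
\item[2.] If three distinct walls of $I^\perp$ meet in a subspace of
codimension two in $I^\perp$, then all points of this subspace are
equivalent to $0$.
\end{itemize}
\end{dfn}

Every semiregular relation satisfies the first condition. The second is
the hypothesis that we add.

\begin{THM}
\label{thm:main}
A tame Lagrangian equivalence relation is detectable.
\end{THM}

\subsection{Functions on the strata}
\label{ss:strata}
Let $A_r$ be the ring of functions on $Y_r$ that are constant on classes
and polynomial on $I^\perp$ for each special $I$ with $\dim I\geq r$. Thus
$A_0=\C[V]^R$, and $A_r=0$ for large $r$.

Fix $r$, and take disjoint unions over the special $I$ of dimension $r$:
$$
X=\coprod V_I,\qquad D=\coprod D_I/I\subset X.
$$
The components $L$ with $\dim I(L)=r$, viewed as isometries
$V_{I(L)}\to V_{J(L)}$, form a finite groupoid $\cG$ acting on $X$. It
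preserves $D$ by Lemma~\ref{lem:ends}. An element of $A_r$ induces an
invariant polynomial on $X$, and an element of $A_{r+1}$ induces an
invariant function on $D$.

For $g\in\C[X]$ and $x\in V_I$, let $g^\natural(x)$ be the mean of the
numbers $g(Lx)$ over all components $L$ with $I(L)=I$. The operator
$g\mapsto g^\natural$ is a $\C[X]^\cG$-linear projection onto $\C[X]^\cG$.

\begin{lem}
\label{lem:glue}
If $f\in A_{r+1}$ and $g\in\C[X]^\cG$ agree on $D$, then both are induced
by one element of $A_r$.
\end{lem}
\begin{proof}
Let $I,J$ be special of dimension $r$, and let $x\in I^\perp\setminus D_I$
be equivalent (or equal) to $y\in J^\perp$. The component $M$ of
Lemma~\ref{lem:ends} has $I(M)=I$, because $x\notin D_I$. Then $J(M)=J$ by
dimension, so $M\in\cG$ and $g(x+I)=g(y+J)$. Thus $g$ defines a function on
$Y_r\setminus Y_{r+1}$ that is constant on classes. Extend it to $Y_r$ by
$f$. On each $I^\perp$ with $\dim I=r$ the result equals $g$, so it lies
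in $A_r$.
\end{proof}

Tameness is used only in the next statement, which is proved in
Section~\ref{s:interp}.

\begin{prp}
\label{prp:extend}
Let $R$ be tame and $Y_{r+1}\ne\emptyset$. If $f\in A_{r+1}$ and $f(0)=0$,
then $f^N$ extends to an element of $A_r$ for some $N\geq1$.
\end{prp}

\subsection{Proof of Theorem~\ref{thm:main}}
We show by descending induction on $r$ that $A_r$ separates the classes in
$Y_r$ and that each maximal ideal of $A_r$ has a zero in $Y_r$. This is
vacuous for large $r$, and for $r=0$ it is the theorem.

\subsubsection{Separation}
Let $x,y\in Y_r$ be inequivalent. Suppose first that both lie in $Y_{r+1}$.
We may assume $x\not\sim0$. By induction there is $f\in A_{r+1}$ with
$f(x)\neq0$ and $f(y)=f(0)=0$: take a product of two separating functions.
An extension of $f^N$ to $Y_r$ separates $x$ from $y$.

Otherwise we may assume $x\notin Y_{r+1}$. Lift $x$ to $\bar x\in X$, and
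lift $y$ to $\bar y\in X$ if $y\notin Y_{r+1}$. Choose $g\in\C[X]$ that is
$1$ on the finite set $\cG\bar x$ and $0$ on $D$ and on $\cG\bar y$.
Lemma~\ref{lem:glue}, applied to $0$ and $g^\natural$, gives an element of
$A_r$ that is $1$ at $x$ and $0$ at $y$.

\subsubsection{Existence of zeros}
Let $\fm\subset A_r$ be a maximal ideal, and let $\mathfrak{k}$ be the
kernel of the restriction $A_r\to A_{r+1}$. Suppose that
$\mathfrak{k}\subset\fm$. By Proposition~\ref{prp:extend}, $A_{r+1}$ is
integral over $A_r/\mathfrak{k}$. So $\fm$ is the preimage of a maximal
ideal of $A_{r+1}$, and it has a zero by induction.

Otherwise choose $t\in\mathfrak{k}\setminus\fm$. If $\fm$ has no zero, the
Nullstellensatz on $X$ gives $1=\sum g_if_i$ with $g_i\in\C[X]$ and
$f_i\in\fm$. Averaging and multiplying by $t$, we get
$$
t=\sum(tg_i^\natural)f_i.
$$
Each $tg_i^\natural$ is invariant and vanishes on $D$, so by
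Lemma~\ref{lem:glue} it comes from an element of $\mathfrak{k}$. The
identity then holds in $A_r$, as both sides vanish on $Y_{r+1}$. Hence
$t\in\fm$, a contradiction.\qed

\section{Interpolation}
\label{s:interp}

\subsection{}
The following lemma generalizes the example of three lines.

\begin{lem}
\label{lem:interp}
Let $H_1,\ldots,H_n$ be distinct linear hyperplanes in a vector space. Let
$f$ be a function on their union that is polynomial on each $H_i$. Suppose
that $f$ vanishes on every subspace of codimension two lying in three of
the $H_i$. Then $f^N$ is the restriction of a polynomial for some $N\geq1$.
\end{lem}
\begin{proof}
The case $n\leq1$ is clear. By induction, let a polynomial $F$ agree with
$f^N$ on $H_1,\ldots,H_{n-1}$. Let $\ell$ be the product of the equations
of these $n-1$ hyperplanes.

We claim that $\ell$ divides $h=f^{Nn}-F^n$ in $\C[H_n]$. A linear factor
of $\ell|_{H_n}$ defines some $H_i\cap H_n$, on which $h$ vanishes. If the
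factor is repeated, this subspace lies in three hyperplanes. Then both $f$
and $F$ vanish on it, so $h$ is divisible by the $n$-th power of the
factor. This proves the claim.

Choose a polynomial $g$ with $h=\ell g$ on $H_n$. Then $F^n+\ell g$ agrees
with $f^{Nn}$ on all the hyperplanes.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:extend}}
We use the notation of~\ref{ss:strata}. By the first tameness condition,
each $D_I/I$ is a union of hyperplanes on which $f$ is polynomial. By the
second, $f$ vanishes on their triple intersections of codimension two.
Lemma~\ref{lem:interp} gives $N$ and $g\in\C[X]$ with $g=f^N$ on $D$. Since
$f$ is invariant, also $g^\natural=f^N$ on $D$. Now apply
Lemma~\ref{lem:glue}.\qed

\medskip
If there are no triple intersections of codimension two, no powers are
needed, and the same argument shows that $A_r\to A_{r+1}$ is surjective.

\section{Example: weak generalized root systems}

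\subsection{The relation defined by a root system}
The following notion is due to Serganova~\cite{Se}; we use the version
in~\cite{GHS}. A {\sl weak generalized root system} is a finite set
$\Delta=-\Delta\subset V\setminus\{0\}$ such that, for
$\alpha,\beta\in\Delta$:
\begin{itemize}
\item[1.] if $\alpha$ is anisotropic, then
$2\br{\alpha}{\beta}/\br{\alpha}{\alpha}$ is an integer and the reflection
$s_\alpha$ preserves $\Delta$;
\item[2.] if $\alpha$ is isotropic and $\br{\alpha}{\beta}\neq0$, then
$\beta+\alpha$ or $\beta-\alpha$ lies in $\Delta$.
\end{itemize}
It is {\sl indecomposable} if it is not a union of two nonempty, mutually
orthogonal subsets. An {\sl iso-set} is a set of pairwise orthogonal
isotropic roots.

The anisotropic roots form an ordinary, possibly nonreduced, root system
in their span. We use these standard consequences~\cite[VI.1]{B}. The form
is nondegenerate on this span, since the coroots span its dual. The group
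$W$ generated by the $s_\alpha$ is finite. The ratio of the norms
$\br{\nu}{\nu}$ of two nonorthogonal anisotropic roots is positive. Two
anisotropic roots whose Cartan integers are both $2$ coincide.

Let $R_\Delta$ be the equivalence relation generated by $W$ and by the
$E_{\C\alpha}$ for isotropic roots $\alpha$.

\begin{prp}
\label{prp:roots}
$R_\Delta$ is the union of the relations $\Gamma_w\circ E_I$, where
$w\in W$ and $I$ is the span of an iso-set.
\end{prp}
\begin{proof}
These relations lie in $R_\Delta$ and include the diagonal. It suffices to
check that they are stable under composition on the left with the
generators. Conjugating by $W$, we need only consider
$E_{\C\alpha}\circ E_I$. If $\alpha\perp I$, this is $E_{I+\C\alpha}$.

Otherwise choose a root $\beta\in I$ with $\br{\alpha}{\beta}\ne0$, and its
sign so that $\nu=\alpha-\beta$ is a root. The reflection $s_\nu$ exchanges
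$\alpha$ and $\beta$. Both $E_{\C\alpha}\circ E_{\C\beta}$ and
$\Gamma_{s_\nu}\circ E_{\C\beta}$ consist of the pairs
$(z+b\beta,z+a\alpha)$ with $z\perp\alpha,\beta$. Since
$E_I=E_{\C\beta}\circ E_I$, we get
$E_{\C\alpha}\circ E_I=\Gamma_{s_\nu}\circ E_I$.
\end{proof}

So $R_\Delta$ is Lagrangian, and its special subspaces are the spans of
iso-sets.

\subsection{Dependent iso-sets}
Triple intersections of walls come from linear relations in iso-sets. These
do occur: for $\mathfrak{psl}(n|n)$, $n\geq3$, the roots
$\varepsilon_i-\delta_i$ add up to zero.

\begin{lem}
\label{lem:dependent}
Let $\Delta$ be indecomposable, with span $U$. Let
$\{\beta_1,\ldots,\beta_k\}$, $k\geq3$, be a minimal linearly dependent
iso-set, with span $Q$. Then $U$ is nondegenerate and $Q^\perp\cap U=Q$.
\end{lem}
\begin{proof}
We say that two roots {\sl meet} if they are not orthogonal.

{\sl Step 1.} Let an isotropic root $\gamma$ meet two orthogonal,
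nonproportional isotropic roots $\beta,\beta'$. Choose their signs so that
$\nu=\gamma-\beta$ and $\nu'=\gamma-\beta'$ are roots. Put
$a=\br{\gamma}{\beta}$ and $a'=\br{\gamma}{\beta'}$. The norms of
$\nu,\nu'$ are $-2a,-2a'$, and their Cartan integers are $1+a'/a$ and
$1+a/a'$. Hence $a'=\pm a$. The case $a'=a$ would force $\nu=\nu'$, so
$a'=-a$.

It follows that $\gamma$ is orthogonal to any root $\mu$ that is orthogonal
to $\beta,\beta'$ and proportional to neither. Indeed, suppose that $\mu$
meets $\gamma$. If $\mu$ is isotropic, we obtain three nonzero numbers, any
two of which are opposite. If $\mu$ is anisotropic, it meets both $\nu$ and
$\nu'$, whose norms are opposite. Both are impossible.

{\sl Step 2.} Write $\sum c_i\beta_i=0$ with all $c_i\neq0$. By this
relation and Step 1, an isotropic root $\gamma$ that meets some $\beta_i$
meets exactly two of them. Regard $\gamma$ as an edge joining the two
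indices, and let $C$ be a connected component of the resulting graph.

Let $\Delta_C$ consist of the roots that meet, or are proportional to, some
$\beta_i$ with $i\in C$. An anisotropic root $\mu$ meeting $\beta_i$ lies in
the span of $\beta_i$ and the edge $s_\mu\beta_i$. So $\Delta_C$ lies in the
span of these $\beta_i$ and the edges of $C$. By Step 1, $\Delta_C$ is
orthogonal to all the other roots. Thus $\Delta=\Delta_C$, the graph is
connected, and $U$ is spanned by $Q$ and the edges.

{\sl Step 3.} Apply Step 1 to an edge $\gamma$, with $\beta=\pm\beta_i$ and
$\beta'=\pm\beta_j$. Pairing $\gamma$ with the relation, and using $a'=-a$,
we see that $c_i\beta_i-c_j\beta_j$ is a multiple of $\beta-\beta'=\nu'-\nu$.
These differences span $Q$, since the graph is connected and
$\sum c_i\beta_i=0$. Also $\gamma=\beta+\nu$. So $U$ is spanned by
anisotropic roots and is nondegenerate.

Let $U^+$ be the span of the anisotropic roots whose norm has argument in
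$[0,\pi)$, and $U^-$ the span of the other anisotropic roots. Then
$U=U^+\oplus U^-$ is an orthogonal sum; let $p$ be the projection to $U^+$.
One of $\nu,\nu'$ lies in $U^+$ and the other in $U^-$, so one of them is
$\pm p(\beta-\beta')$. Hence $\gamma\in Q+p(Q)$. Therefore
$\dim U\leq2\dim Q$, and the isotropic subspace $Q$ is its own orthogonal
complement in $U$.
\end{proof}

\subsection{Detectability}

\begin{lem}
\label{lem:product}
A product of detectable relations is detectable.
\end{lem}
\begin{proof}
If the factors have invariant rings $A\subset\C[V]$ and $A'\subset\C[V']$,
the product has the invariant ring
$(A\otimes\C[V'])\cap(\C[V]\otimes A')=A\otimes A'$. This ring separates
the classes. Its residue fields at maximal ideals have at most countable
dimension over $\C$, so they equal $\C$. Finally, a homomorphism
$A\otimes A'\to\C$ is an evaluation on each factor.
\end{proof}

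\begin{thm}
\label{thm:roots}
If $\Delta$ is indecomposable or spans $V$, then $R_\Delta$ is detectable.
\end{thm}
\begin{proof}
If $\Delta$ spans $V$, then $V$ is the orthogonal direct sum of the spans of
the indecomposable parts of $\Delta$. By Lemma~\ref{lem:product} we may
therefore assume that $\Delta$ is indecomposable. If its span $U$ is
nondegenerate, we may also split off $U^\perp$ and assume $U=V$. We check
that $R_\Delta$ is then tame.

If $K\supsetneq I$ are special, choose a root $\alpha\in K\setminus I$. Then
$(I+\C\alpha)^\perp$ is a wall containing $K^\perp$. This gives the first
condition.

Let three walls $(I+\C\alpha_i)^\perp$ meet in codimension two. The
$\alpha_i$ give three distinct isotropic lines in a plane of $V_I$, so this
plane is isotropic. Together with a basis of $I$ made of roots, the
$\alpha_i$ form a dependent iso-set of pairwise nonproportional roots. Let
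$K$ be its span. By Lemma~\ref{lem:dependent}, $U=V$ and $K$ contains a
subspace $Q=Q^\perp$. So the intersection $K^\perp$ of the three walls
equals $K$, whose points are equivalent to $0$.
\end{proof}

The roots of a finite dimensional Kac--Moody superalgebra with indecomposable
Cartan matrix form an indecomposable weak generalized root
system~\cite{Se}, and the general case is a product. This proves
Theorem~\ref{thm:musson}. We make no claim about decomposable systems that
do not span $V$.

\section{Semiregularity is not enough}

\subsection{A construction}
\label{ss:constr}
Let $P=\{u\in\C^3\mid u_1+u_2+u_3=0\}$, with the dot product and the cyclic
shift $\sigma$. Define $\eta_i\in P$ by $u\cdot\eta_i=u_i$, so that
$\eta_1+\eta_2+\eta_3=0$.

Let $S$ be a semiregular Lagrangian equivalence relation on a space $Z$.
Fix $v\in Z$, and let $G$ be its stabilizer in the Weyl group of $S$. Put
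$$
V=P\oplus P\oplus Z,\qquad
\br{x}{x}=2u\cdot\xi+\br{z}{z}\quad\text{for }x=(u,\xi,z).
$$
The group $W=\langle\sigma\rangle\times G$ acts on $V$ by isometries, with
$\sigma$ acting on $u$ and $\xi$, and $G$ on $z$. The hyperplane
$H=\{\xi\in\C\eta_1\}$ is coisotropic. The $G$-equivariant map
$$
\theta(u,c\eta_1,z)=
\bigl(u_1-\br{v}{z}-\tfrac{c}{2}\br{v}{v},\ c,\ z+cv\bigr)
$$
induces an isometry from $H/H^\perp$ onto $\C^2\oplus Z=\{(t,c,z)\}$ with
the norm $2tc+\br{z}{z}$.

Let $S_0$ be the relation on $\C^2$ whose only nontrivial class is the line
$c=0$. It is Lagrangian and $1$-regular, and $S'=S_0\times S$ is
semiregular. Define $R$ on $V$ as follows: $(x,y)\in R$ if $y\in Wx$, or if
there are $x'\in Wx\cap H$ and $y'\in Wy\cap H$ with
$(\theta x',\theta y')\in S'$.

\begin{lem}
$R$ is a semiregular Lagrangian equivalence relation. It induces $S$ on the
subspace $Z=\{u=\xi=0\}$.
\end{lem}
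\begin{proof}
If $x$ and $wx$ lie in $H$, with $w\in W$, then $\theta x$ and $\theta wx$
are $S'$-equivalent. For $w\in G$ this is equivariance. For $w\notin G$ we
must have $\xi=0$, and then $\sigma$ changes only the coordinate $t$ on the
line $c=0$. Consequently $R$ is an equivalence relation, and its restriction
to $H$ is the pullback of $S'$. This also gives the last assertion.

By definition, $R$ is the union of the graphs $\Gamma_w$ and the
$W\times W$-translates of the pullbacks of the components of $S'$. All of
these are Lagrangian. The discriminant is $WH$, so $R$ is $1$-regular.
Every other reduction of $R$ is isomorphic to a reduction of $S'$.
\end{proof}

The three walls $\sigma^iH$ meet in the subspace $\xi=0$, of codimension
two. This imposes a differential condition on the invariants.

\begin{lem}
\label{lem:obstr}
Let $f$ be the restriction to $Z$ of some $F\in\C[V]^R$. There are
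$a,b\in\C[Z]^S$ such that $\partial_vf=a\br{v}{z}+b$.
\end{lem}
\begin{proof}
Write $F|_H=\Phi\circ\theta$, where $\Phi$ is an $S'$-invariant polynomial.
Then $\Phi(t,0,z)=f(z)$, and $\varphi(t,z)=\partial_c\Phi(t,0,z)$ is
$S$-invariant in $z$. By the chain rule, the derivative of $F$ at $(u,0,z)$
in the direction $(0,\eta_1,0)$ is $\psi(u_1,z)$, where
$$
\psi(t,z)=\varphi(t-\br{v}{z},z)+\partial_vf(z).
$$
By $\sigma$-invariance, the derivative in the direction $(0,\eta_i,0)$ is
$\psi(u_i,z)$. As $\sum\eta_i=0$, we get $\sum\psi(u_i,z)=0$ whenever
$\sum u_i=0$. So $\psi$ is additive in $t$, that is, $\psi=a(z)t$. Hence
$$
\varphi(t,z)=a(z)\,t+\bigl(a(z)\br{v}{z}-\partial_vf(z)\bigr),
$$
and both coefficients are $S$-invariant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:false}}
Take $Z=P\oplus P=\{(p,\zeta)\}$ with the norm $2p\cdot\zeta$. Let $S$ be
the orbit relation of $\sigma$, acting on both summands of $Z$, and let
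$v=(p_0,0)$ with $p_0\neq0$. Then $\dim V=8$.

Let $F,f,a,b$ be as in Lemma~\ref{lem:obstr}. Since $f,a,b$ are
$\sigma$-invariant, the identity of the lemma holds with $\sigma^iv$ in
place of $v$. Summing over $i$ gives $b=0$. The vectors $\sigma^ip_0$ span
$P$, so the gradient of $f$ in $p$ is $a\zeta$. Thus, over $\zeta\ne0$, the
function $f$ is constant on the fibers of
$(p,\zeta)\mapsto(\zeta,p\cdot\zeta)$. This map has local sections there, so
$$
f(p,\zeta)=\Psi(\zeta,p\cdot\zeta),
$$
with $\Psi$ regular outside a line in $P\times\C$. The line has codimension
two, so $\Psi$ is a polynomial.

In particular $f(p,0)=f(0,0)$. For $p\neq0$ the point $(p,0)$ is not
equivalent to $0$, so the invariants do not separate the classes.

Next, $F\mapsto\Psi(0,1)$ is a homomorphism $\C[V]^R\to\C$. Let $\fm$ be
its kernel. The relation $R$ preserves $\br{x}{x}$, and it changes $\xi$ and
$\zeta$ only by cyclic shifts. So $\fm$ contains $\br{x}{x}-2$, as well as
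the symmetric polynomials without constant term in $\xi$ and in $\zeta$. At
a zero of $\fm$ we would have $\xi=\zeta=0$ and $\br{x}{x}=2$, which is
impossible.\qed

\subsection{}
The proof of \cite[Proposition 2.7.2]{GHS} presumes that components factor
into an idempotent and an element of the Weyl group. This holds for root
systems, but not in the example above. Assuming it does not rescue the
theorem.

\begin{prp}
There is a semiregular Lagrangian equivalence relation that is not
detectable, although all its components have the form $\Gamma_w\circ E_I$
with $w$ in its Weyl group.
\end{prp}
\begin{proof}
Let $Z=\C^5$, with coordinates $z_0,\ldots,z_4$ and norm
$z_0^2-z_1^2-\cdots-z_4^2$. Let $S$ be defined by the root system of
$\mathfrak{gl}(1|4)$, with roots $\pm(e_0+e_j)$ and $e_i-e_j$ for distinct
$i,j\geq1$. Its nonzero special subspaces are four lines, permuted
transitively by the symmetric group, so $S$ is semiregular. Apply
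\ref{ss:constr} with $v=e_0$. Then $G$ is the whole Weyl group of $S$. By
Proposition~\ref{prp:roots} and the equivariance of $\theta$, the components
of $R$ have the required form.

Let $f,a,b$ be as in Lemma~\ref{lem:obstr}. On the hyperplane $z_0=z_1=s$
they depend only on $y=(z_2,z_3,z_4)$, and there
$$
\partial_1f=-\partial_0f=-a(y)s-b(y).
$$
For $j\geq2$, put $s=z_j$. The symmetry of $f$ in $z_1$ and $z_j$ gives
$\partial_jf=\partial_1f$ at this point. So the function $g(y)=f(0,0,y)$
satisfies $\partial_jg=-a(y)z_j-b(y)$. Hence $g$ is constant on the smooth
connected conic
$$
z_2+z_3+z_4=0,\qquad z_2^2+z_3^2+z_4^2=1.
$$
The $S$-invariant $z_0^3-z_1^3-\cdots-z_4^3$ is not constant on this conic.
So the conic contains inequivalent points that no element of $\C[V]^R$
separates.
\end{proof}

\end{document}
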